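\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gP}{\mathfrak{P}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ord}{\operatorname{ord}}

\title[A short proof of the critical point criteria]{A Short Proof of the Critical Point Criteria for Monogenicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a polynomial $f(x)$ with unit leading coefficient over the integers of a number field. K\"onig, Smith, and Wolske showed that the monogenicity of the polynomials $f^n(x)-a$ is decided, prime by prime, by valuations along the orbits of the critical points of $f(x)$, or of suitable substitutes at finitely many primes. We give a short, self-contained proof of their full theorem. Both implications, for all three kinds of primes and for all iterates, come from two substitutions into one polynomial identity.
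\end{abstract}

\maketitle

\section{Introduction and main result}

Throughout, $K$ is a number field and $\Ocal_K$ is its ring of integers. Suppose that $F(x)\in\Ocal_K[x]$ is irreducible over $K$ and has unit leading coefficient, and let $\alpha$ be a root. The polynomial $F(x)$ is called \textit{monogenic} if $\Ocal_K[\alpha]$ is the whole ring of integers of $K(\alpha)$. K\"onig, Smith, and Wolske \cite{KSW} determined when this holds along a tower of polynomials $f^n(x)-a$, where $f^n$ is the $n$-th iterate of $f$ and $f^0(x)=x$. The purpose of this note is to prove their theorem more simply.

The statement requires some notation. For a prime $\gp$ of $\Ocal_K$, let $\Ocal_\gp$ be the localization and $k_\gp$ the residue field. A bar denotes reduction, and $\ord_z$ denotes the order of vanishing at a point $z$ of the algebraic closure $\overline{k_\gp}$. The polynomial $F(x)$ is \textit{$\gp$-maximal} if $\Ocal_\gp[\alpha]$ is integrally closed, that is, equal to $\Ocal_{K(\alpha)}\otimes_{\Ocal_K}\Ocal_\gp$. Being monogenic is the same as being $\gp$-maximal for all $\gp$. For a prime $\gP$ above $\gp$ in a finite extension, $v_\gP$ is the $\gP$-adic valuation and $e(\gP\mid\gp)$ is the ramification index.

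Scale each irreducible factor $h$ of $f'$ in $K[x]$ so that $h\in\Ocal_\gp[x]$ and $\bar h\neq0$. The prime $\gp$ is \textit{non-exceptional} for $(f(x),a)$ if $\bar f'\ne0$ and, for all such $h$ and all $n\ge1$,
\begin{equation}\label{Eq: NonExc}
\ord_z\bar h<\ord_z\big(\bar f^n-\bar a\big)\quad\text{at every common root $z$ of $\bar h$ and $\bar f^n-\bar a$.}
\end{equation}
This is \cite[Condition 2.12]{KSW}, because over the finite field $k_\gp$ the multiplicity of an irreducible factor equals the order of vanishing at any of its roots. All but finitely many primes are non-exceptional; see Remark \ref{Rem: NonExc}.

\begin{theorem}[The Critical Point Criteria, {\cite[Theorem 1.1]{KSW}}]\label{Thm: Main}
Let $f(x)\in\Ocal_K[x]$ have unit leading coefficient, let $a\in\Ocal_K$ and $N\ge1$, and assume that $f(x)-a,\dots,f^N(x)-a$ are irreducible over $K$. Given a prime $\gp$ of residue characteristic $p$, select $g(x)\in\Ocal_K[x]$ and $N_\gp$ by any one of the following rules that applies.
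\begin{enumerate}[label=\textbf{\arabic*.}, ref=\arabic*]
\item\label{Rule1} If $\gp$ is non-exceptional, take $g=f'$ and $N_\gp=N$.
\item\label{Rule2} If $\bar f'\neq0$, take $g=\phi_1\cdots\phi_s$ and $N_\gp=N$, where the $\phi_i\in\Ocal_K[x]$ are arbitrary lifts of the distinct irreducible factors of $\bar f'$ in $k_\gp[x]$.
\item\label{Rule3} If $\bar f'=0$, take any $g$ with $\bar f(x)-\bar a=\bar g(x)^p$, and take $N_\gp=1$.
\end{enumerate}
Let $M/K$ be a finite extension in which $g$ splits, and let $\gP$ be a prime of $M$ above $\gp$. Then the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}, ref=(\alph*)]
\item\label{Maximal} $f^n(x)-a$ is $\gp$-maximal for all $1\le n\le N$.
\item\label{Values} $v_\gP\big(f^m(\theta)-a\big)\le e(\gP\mid\gp)$ for all roots $\theta\in M$ of $g$ and all $1\le m\le N_\gp$.
\end{enumerate}
\end{theorem}

A choice of $g$ always exists: if $\bar f'=0$, then $\bar f-\bar a$ lies in $k_\gp[x^p]$, so it is a $p$-th power.

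Theorem \ref{Thm: Main} grew out of work on particular families, including Chebyshev polynomials \cite{Gassert}, the polynomials $x^p-a$ \cite{Smith}, and quadratics \cite{SmithWolske}. Related results on compositions appear in \cite{KKR} (for $f(x^k)$), in \cite{JKLY} (for a trinomial inner polynomial and its iterates), and in \cite{KumarKaur} (on the index of a composition). The only earlier proof of the full theorem that we know is the one in \cite{KSW}. Starting from Uchida's criterion, it establishes a separate valuation lemma for each of the three rules (Lemmas 2.5, 2.6, and 2.11 there). It then passes to iterates three times (in Theorems 2.8 and 2.14 there), each time through an auxiliary splitting field that depends on $n$.

We replace these six arguments with one lemma and one passage to iterates. If $\theta$ is a root of $h$, we divide $F=f^m-a$ by $h$ modulo $\gp$, allowing a denominator. This gives an identity
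\[uF=hq+\pi r,\]
where $\pi$ is a uniformizer. Substituting $\theta$ for $x$ computes the value in \ref{Values}. Substituting $f^j(x)$ for $x$ computes the obstruction to the $\gp$-maximality of $f^{m+j}(x)-a$, and the two answers agree. The three rules are three ways of securing the hypothesis of this lemma, and the auxiliary splitting fields are not needed.

Several ingredients are borrowed. Testing the remainder of a factorization modulo a prime is Dedekind's idea \cite{Dedekind}. The use of Uchida's criterion and the chain rule for this problem, the evaluation of such remainders at roots, and the inequality \eqref{Eq: NonExc} all come from \cite{KSW}. Our contribution is the uniform identity and its use under composition. No result of \cite{KSW} is assumed.

\section{Establishing the criteria from one identity}

Write $R=\Ocal_\gp$ and $k=k_\gp$, and let $\pi$ generate the maximal ideal of $R$. Extend $v_\gP/e(\gP\mid\gp)$ to a valuation $v$ on an algebraic closure of $M$. Then $v(\pi)=1$, and the inequality in \ref{Values} reads $v(f^m(\theta)-a)\le1$. Let $V$ be the valuation ring of $v$. Its residue field is an algebraic closure $\bar k$ of $k$, and we also use a bar for the reduction map $V\to\bar k$.

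We will use the standard fact that if $g\in R[x]$ and $\bar g\ne0$, then every root of $\bar g$ lifts to a root of $g$ in $V$. To see it, factor $g=c\prod_i(\lambda_ix-\mu_i)$ with $\min\{v(\lambda_i),v(\mu_i)\}=0$ for each $i$. Both $g$ and $\prod_i(\lambda_ix-\mu_i)$ have nonzero reduction, so $v(c)=0$. A root of $\bar g$ is therefore a root of some $\bar\lambda_ix-\bar\mu_i$. This forces $\bar\lambda_i\ne0$, and $\mu_i/\lambda_i$ is the required lift.

The maximal ideals of $R[x]$ containing $\pi$ are the ideals
\[\gm_z=\{P\in R[x]:\bar P(z)=0\}=(\pi,\phi),\qquad z\in\bar k,\]
where $\phi$ is a monic lift of the minimal polynomial of $z$ over $k$. The quotient $\gm_z/\gm_z^2$ is a vector space over $R[x]/\gm_z=k(z)$, on which a polynomial $P$ acts as the scalar $\bar P(z)$. We write $[Q]$ for the class of $Q\in\gm_z$ in this space.

The classes $[\pi]$ and $[\phi]$ form a basis. They clearly span. Every element of $\gm_z^2=(\pi^2,\pi\phi,\phi^2)$ leaves a remainder in $\pi^2R[x]$ on division by $\phi$, so $[\pi]\ne0$. Finally, $[\phi]$ is not a multiple of $[\pi]$, since $\bar\phi^2\nmid\bar\phi$.

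The next statement is the local form of Uchida's criterion \cite{Uchida}; its relation to Dedekind's criterion is discussed in \cite{VidauxVidela}. For completeness we include the usual proof by regularity (cf.\ \cite{Albu}).

\begin{theorem}[Uchida's Criterion]\label{Thm: Uchida}
Let $F\in R[x]$ be irreducible over $K$ with unit leading coefficient. Then $F$ is $\gp$-maximal if and only if $F\notin\gm_z^2$ for all $z\in\bar k$.
\end{theorem}

\begin{proof}
A one-dimensional Noetherian domain $B$ is integrally closed if and only if $\dim_{B/\gn}\gn/\gn^2=1$ for all maximal ideals $\gn$ \cite[Propositions 5.13 and 9.2]{AM}. Take $B=R[x]/(F)\cong R[\alpha]$. As $B$ is finite over $R$, its maximal ideals contain $\pi$, so they are the ideals $\gn=\gm_z/(F)$ with $F\in\gm_z$. Now $\gn/\gn^2$ is the quotient of the two-dimensional space $\gm_z/\gm_z^2$ by the span of $[F]$. It has dimension one exactly when $[F]\neq0$.
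\end{proof}

The following lemma computes the class of a composition $F\circ G$ from a single value of $F$.

\begin{lemma}[Compositions and Values]\label{Lem: Key}
Let $F\in R[x]$ and $\theta\in V$. Suppose there is a polynomial $h\in R[x]$ with
\begin{equation}\label{Eq: Hyp}
h(\theta)=0\qquad\text{and}\qquad\ord_{\bar\theta}\bar h<\ord_{\bar\theta}\bar F.
\end{equation}
Then $F(\theta)/\pi\in V$, and for all $G\in R[x]$ and $z\in\bar k$ with $\bar G(z)=\bar\theta$ we have
\[[F\circ G]=\overline{F(\theta)/\pi}\cdot[\pi]\qquad\text{in }\gm_z/\gm_z^2.\]
In particular, $F\circ G\in\gm_z^2$ if and only if $v(F(\theta))>1$.
\end{lemma}

\begin{proof}
Choose $q,u\in R[x]$ such that $\bar F/\bar h=\bar q/\bar u$ in lowest terms. This rational function vanishes at $\bar\theta$, so $\bar q(\bar\theta)=0$ and $\bar u(\bar\theta)\ne0$. Clearing denominators, we find $r\in R[x]$ with
\begin{equation}\label{Eq: Identity}
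uF=hq+\pi r.
\end{equation}
Substituting $\theta$ for $x$ gives $u(\theta)F(\theta)=\pi r(\theta)$. Hence $F(\theta)/\pi$ lies in $V$ and reduces to $\bar r(\bar\theta)/\bar u(\bar\theta)$, which belongs to $k(\bar\theta)\subseteq k(z)$.

Now substitute $G$ for $x$ in \eqref{Eq: Identity}. The polynomials $F\circ G$, $h\circ G$, and $q\circ G$ lie in $\gm_z$, so the product of the last two lies in $\gm_z^2$. What remains is $\bar u(\bar\theta)\,[F\circ G]=\bar r(\bar\theta)\,[\pi]$, which is the asserted formula. The last claim follows from $[\pi]\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: Main}]
Put $F_n=f^n-a$, so that
\begin{equation}\label{Eq: Chain}
F_{m+j}=F_m\circ f^j\qquad\text{and}\qquad F_n'=\prod_{j=0}^{n-1}f'\circ f^j.
\end{equation}
Under each rule, $\bar g\ne0$. We first check that \eqref{Eq: Hyp} holds for $F=F_m$ whenever $1\le m\le N_\gp$ and $\theta\in V$ is a root of $g$ with $\bar F_m(\bar\theta)=0$.
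\begin{itemize}
\item Under Rule \ref{Rule1}, let $h$ be the scaled irreducible factor of $f'$ that vanishes at $\theta$. The inequality is then \eqref{Eq: NonExc}.
\item Under Rule \ref{Rule2}, let $h=g$. Since $k$ is perfect, $\bar\theta$ is a simple root of the squarefree polynomial $\bar g$. It is a multiple root of $\bar F_m$, because $\bar g$ divides $\bar f'$, which divides $\bar F_m'$.
\item Under Rule \ref{Rule3}, let $h=g$. Here $m=1$, and $\ord_{\bar\theta}\bar F_1=p\cdot\ord_{\bar\theta}\bar g>\ord_{\bar\theta}\bar g$.
\end{itemize}

Suppose \ref{Values} fails, say $v(F_m(\theta))>1$ with $g(\theta)=0$ and $1\le m\le N_\gp$. Then $\theta\in V$, since $F_m$ has unit leading coefficient, and $\bar F_m(\bar\theta)=0$. Lemma \ref{Lem: Key} with $G=x$ and $z=\bar\theta$ gives $F_m\in\gm_z^2$. By Theorem \ref{Thm: Uchida}, \ref{Maximal} fails.

Conversely, suppose \ref{Maximal} fails. By Theorem \ref{Thm: Uchida}, $F_n\in\gm_z^2$ for some $1\le n\le N$ and some $z\in\bar k$. Then $\bar F_n(z)=0$, and the product rule gives $\bar F_n'(z)=0$. We claim that $\bar f^j(z)$ is a root of $\bar g$ for some $j\ge0$ with $1\le n-j\le N_\gp$. Under Rules \ref{Rule1} and \ref{Rule2} this follows from \eqref{Eq: Chain}, as $\bar g$ and $\bar f'$ have the same roots. Under Rule \ref{Rule3} we may take $j=n-1$, as $\bar g\big(\bar f^{n-1}(z)\big)^p=\bar F_n(z)=0$.

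Lift $\bar f^j(z)$ to a root $\theta\in V$ of $g$. It lies in $M$ because $g$ splits there. With $m=n-j$ we have $F_m\circ f^j=F_n\in\gm_z^2$ and $\bar F_m(\bar\theta)=\bar F_n(z)=0$. Lemma \ref{Lem: Key} with $G=f^j$ gives $v(F_m(\theta))>1$, so \ref{Values} fails.
\end{proof}

\begin{remark}
The proof uses \eqref{Eq: NonExc} only for $n\le N$. It also applies unchanged when $a\in R$ and $f,g\in R[x]$, provided the leading coefficient of $f$ is a unit of $R$.
\end{remark}

\begin{remark}\label{Rem: NonExc}
Two convenient sufficient conditions for non-exceptionality from \cite[Lemma 2.13]{KSW} can be checked directly. First, if $\bar f'\ne0$ and every $\bar h$ is separable, then \eqref{Eq: NonExc} holds because its left side is $1$ and its right side is at least $2$, as under Rule \ref{Rule2} above. Here $\bar h$ divides $\bar f'$ by Gauss's lemma. Second, suppose $p>\deg f$, so that $\bar f'\ne0$. If $\bar F_n(z)=0$, then $\bar f-\bar f(z)$ divides $\bar F_n$, and hence
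\[\ord_z\bar h\le\ord_z\bar f'=\ord_z\big(\bar f-\bar f(z)\big)-1<\ord_z\bar F_n.\]
\end{remark}

\begin{remark}
The inequality in \eqref{Eq: Hyp} must be strict. Take $K=\QQ$, $\pi=2$, the irreducible cubic $F=x^3+x^2+2x+6$, and a root $\theta$ of $h=F'=3x^2+2x+2$. Then $v(\theta)=1/2$, and both $\bar F=x^2(x+1)$ and $\bar h=x^2$ vanish to order $2$ at $\bar\theta=0$. The value $F(\theta)=\theta^3-2\theta^2+4$ has valuation $3/2$, yet $[F]=[2]\ne0$ in $\gm_0/\gm_0^2$. The opposite implication can fail as well, as Dedekind's cubic shows in \cite[Remark 2.16]{KSW}.
\end{remark}

\end{document}
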